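\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\k{\Bbbk}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\H{\mathcal{H}}
\def\T{\mathcal{T}}
\def\s{\mathfrak{s}}
\def\t{\mathfrak{t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem*{maintheorem}{MAIN THEOREM}
\newtheorem*{introtheorem}{THEOREM}

\begin{document}

\title[Irreducible Specht modules in quantum characteristic two]
{Irreducible Specht modules of Iwahori--Hecke algebras in quantum characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Fayers and Mathas on irreducible Specht modules of the Iwahori--Hecke algebra of the symmetric group at $q=-1$, and we extend it to fields of arbitrary characteristic. This completes the classification of irreducible Specht modules for all fields and all parameters.
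\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Modular reduction is the main source of information on the simple modules of a group algebra or a Hecke algebra. The ordinary irreducible representations usually come with explicit bases and character formulas, while even the dimensions of the modular ones are unknown in general. One therefore wants to know which ordinary irreducible representations stay irreducible after reduction, since each of them provides a simple module that is completely understood.

Let $\k$ be a field of characteristic $p\ge0$ and $q\in\k^\times$. The \emph{Iwahori--Hecke algebra} $\H_{\k,q}(n)$ deforms the group algebra of the symmetric group $\mathfrak S_n$, and it has a \emph{Specht module} $S^\lambda$ for every partition $\lambda$ of $n$. Its \emph{quantum characteristic} is the least $e$ with $1+q+\cdots+q^{e-1}=0$, so that $e=2$ means $q=-1$. A partition is called \emph{$2$-regular} if its nonzero parts are distinct, and \emph{doubly singular} if neither it nor its conjugate is $2$-regular.

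The question of when $S^\lambda$ is irreducible goes back to the 1970s. Carter conjectured a criterion for regular partitions, which was proved by James \cite{J78} and James and Murphy \cite{JMu79} for symmetric groups, and by James and Mathas \cite{JM97} for Hecke algebras. For $e>2$, James and Mathas conjectured the answer for all partitions, and their conjecture was established by Lyle \cite{L03,L07} and Fayers \cite{F04,F05}. Since $S^\lambda$ and $S^{\lambda'}$ are irreducible at the same time, only the doubly singular partitions at $q=-1$ are left.

For these, James and Mathas \cite{JM99} showed that $S^{(2,2)}$ is the only irreducible Specht module when $p=2$, and Fayers \cite{F10} showed that there are only finitely many for each $p>0$. In characteristic zero the answer was predicted by Fayers and Mathas, see \cite{FL09,FL13}, in the following terms. For a doubly singular partition $\lambda$, let $a$ be maximal with $\lambda_a-\lambda_{a+1}\ge2$, let $b$ be maximal with $\lambda_b=\lambda_{b+1}>0$, and let $c$ be maximal with $\lambda_{a+c}>0$. Then $\lambda$ is an \emph{FM-partition} if the following hold.
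\begin{itemize}
\item[(fm1)] $\lambda_r-\lambda_{r+1}\le1$ for all $r\ne a$.
\item[(fm2)] $\lambda_b\ge a-1\ge b$.
\item[(fm3)] $\lambda_1>\cdots>\lambda_c$.
\item[(fm4)] If $c=0$, all addable nodes outside the first row and the first column have the same residue modulo $2$.
\item[(fm5)] If $c>0$, all addable nodes have the same residue modulo $2$.
\end{itemize}
The conjecture says that, for $p=0$ and $\lambda$ doubly singular, $S^\lambda$ is irreducible exactly when $\lambda$ or $\lambda'$ is an FM-partition. Fayers and Lyle \cite{FL13} proved that this condition is necessary. To our knowledge, its sufficiency has been known only in special cases, such as that of rectangles, which is attributed to Mathas.

In this article, we prove the sufficiency and give the answer in every characteristic.

\begin{maintheorem}
Suppose that $q=-1$ and that $\lambda$ is doubly singular.
\begin{enumerate}
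\item[(1)] $S^\lambda$ is irreducible if $\lambda$ or $\lambda'$ is an FM-partition and one of the following holds.
\begin{itemize}
\item[(a)] $p=0$.
\item[(b)] $p>0$ and no hook length of $\lambda$ is divisible by $2p$.
\end{itemize}
\item[(2)] $S^\lambda$ is reducible otherwise.
\end{enumerate}
\end{maintheorem}

The new content is part (1), whose proof uses none of the classification results above. Part (2) is a short deduction from \cite{FL13} and the case $e>2$. The comparison with a $2p$-th root of unity on which it rests is due to Fayers \cite{F10}.

The plan of the proof resembles that in the work of Ariki, Song and Wang \cite{ASW23} and of Ariki, Hudak, Song and Wang \cite{AHSW24} on the representation type of cyclotomic quiver Hecke algebras. They first use the Weyl group to pass to orbit representatives. They then arrange the representatives in a quiver whose arrows are realized by $i$-induction, so that wildness travels along directed paths. We do the same with partitions in place of weights. Reflections carry each FM-partition to an \emph{admissible} partition (Definition \ref{def:adm}), and the admissible partitions form a quiver whose sources are staircases.

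There is one essential difference. Wildness passes forward along an arrow automatically, whereas irreducibility passes only backward, by a lemma of Brundan and Kleshchev \cite{BK01}. In order to move forward, we attach two incoming arrows to each vertex which is not a source. Together they force the Specht module to have a simple head or a simple socle. We then show that all its composition factors lie at the same average height in the Jantzen filtration, and these two facts are compatible only for a simple module. The argument also determines the filtration.

\begin{introtheorem}[Jantzen filtration]
Let $q=-1$ and let $\lambda$ be admissible. If $p>0$, assume that all hook lengths of $\lambda$ are less than $2p$. Suppose that the first column of $\lambda$ contains $u$ even and $v$ odd hook lengths. Then $S^\lambda$ is irreducible, and it lies in the Jantzen layer of index $uv$.
\end{introtheorem}

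For example, a rectangle $(m^a)$ with $m\ge a-1$ is admissible, and $uv=\lfloor a^2/4\rfloor$. In positive characteristic, MAIN THEOREM makes the finite lists of \cite{F10} explicit. The lists for $p=2$ and $p=3$ are given in Example \ref{ex:small}.

\subsection*{Conventions}
Modules are finite-dimensional right modules. Unless another parameter is specified, $q=-1$ and $\H_n:=\H_{\k,-1}(n)$. This includes the group algebra of $\mathfrak S_n$ when $p=2$. We write $m\equiv_2m'$ if $m-m'$ is even. If $p=0$, the conditions $h<2p$ and $2p\nmid h$ on a positive integer $h$ are understood to hold always.

\section{Preliminaries}
This section collects the standard facts that we use. A general reference is \cite{M99}.

\subsection{Partitions}
A partition $\lambda$ is identified with its set of nodes $(r,c)$, $1\le c\le\lambda_r$, and its \emph{parts} are its nonzero entries. The \emph{residue} of $(r,c)$ is $c-r$ modulo $2$, and an \emph{$i$-node} is a node of residue $i\in\{0,1\}$. Conjugation preserves residues. We write $\lambda^{-i}$ for the partition obtained by deleting all removable $i$-nodes, and $\lambda^{+i}$ for the one obtained by adding all addable $i$-nodes.

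Let $h_{rc}$ be the hook length of $(r,c)$. If $\lambda$ has $a$ parts, its \emph{$\beta$-numbers} are
$$
\beta_r:=h_{r1}=\lambda_r+a-r\qquad(1\le r\le a).
$$
The hook lengths in row $s$ are the integers $1\le g\le\beta_s$ such that $\beta_s-g$ is not a $\beta$-number. For $r<s$ and $c\le\lambda_s$, we have $h_{rc}-h_{sc}=\beta_r-\beta_s$.

\subsection{Specht modules}
The algebra $\H_{\k,q}(n)$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_r-q)(T_r+1)=0$. Duals are taken with respect to the anti-involution fixing every $T_r$. The algebra is cellular, every field is a splitting field, and the simple modules are self-dual.

We denote by $S^\lambda$ the Specht module of Dipper and James \cite{DJ86}, and by $C^\lambda$ the cell module of Murphy \cite{Mu95}, which is called the Specht module in \cite{M99}. They are related as follows \cite[Section 5]{Mu95}.
\begin{itemize}
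\item[(S1)] $C^\lambda$ is the dual of $S^\lambda$, and $C^{\lambda'}$ is the twist of $S^\lambda$ by an automorphism of the algebra.
\end{itemize}
In particular, if one of $S^\lambda$, $C^\lambda$, $S^{\lambda'}$ is irreducible, so are the others.

For a composition $\mu$, let $m_\mu$ be the sum of the $T_w$ over the Young subgroup $\mathfrak S_\mu$. Let $\H^{\rhd\lambda}$ be the ideal generated by the $m_\mu$ for partitions $\mu\rhd\lambda$. It contains $m_\mu$ for every composition $\mu$ whose decreasing rearrangement strictly dominates $\lambda$. The module $C^\lambda$ is generated by $m_\lambda+\H^{\rhd\lambda}$, and it has the Murphy basis $\{m_\t\}$ indexed by the standard $\lambda$-tableaux. The generator is $m_{\t^\lambda}$, where $\t^\lambda$ is filled along successive rows. By \cite[Theorem 3.32]{M99}, the Jucys--Murphy elements $L_1,\dots,L_n$ act triangularly.
\begin{itemize}
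\item[(S2)] If $k$ occupies an $i$-node of $\t$, then $m_\t L_k-i\,m_\t$ is a linear combination of the $m_\s$ with $\s\rhd\t$.
\end{itemize}

\subsection{The Grothendieck ring}
The sum of the Grothendieck groups of all $\H_n$ is a commutative ring under induction. By Young's rule, $s_\lambda\mapsto[S^\lambda]$ is a ring homomorphism from the ring of symmetric functions to it. Set $z_m:=[S^{(m)}]$ for $m\ge0$, and $z_m:=0$ for $m<0$. Since $q=-1$, we have $S^{(m)}\cong S^{(1^m)}$. Hence the relation between complete and elementary symmetric functions becomes
\begin{equation}\label{eq:quad}
\sum_{m\in\Z}(-1)^mz_mz_{N-m}=0\qquad(N>0).
\end{equation}
For $\gamma=(\gamma_1,\dots,\gamma_a)\in\Z^a$, define
$$
d(\gamma):=\det\big(z_{\gamma_r-j}\big),
$$
with rows $r=1,\dots,a$ and columns $j=a-1,\dots,1,0$ in this order. This is an alternating function of $\gamma$, and it vanishes if some $\gamma_r$ is negative. By the Jacobi--Trudi formula, $d(\gamma)=[S^\mu]$ if $\mu$ is a partition with at most $a$ parts and $\gamma_r=\mu_r+a-r$ for all $r$.

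\subsection{Divided power functors}
For an $\H_n$-module $M$, let $E_iM$ be the generalized $i$-eigenspace of $L_n$, which is an $\H_{n-1}$-module. Let $F_i$ be the corresponding summand of induction. These functors are exact, and they have the following properties \cite[Sections 5 and 7]{CR08}.
\begin{itemize}
\item[(D1)] $E_i^k$ is a direct sum of $k!$ copies of an exact functor $E_i^{(k)}$.
\item[(D2)] If $D$ is simple and $k$ is maximal with $E_i^kD\ne0$, then $E_i^{(k)}D$ is simple.
\end{itemize}
The same holds for $F_i$. By the branching rule, $[E_i^{(k)}S^\lambda]$ is the sum of the $[S^\mu]$ over all $\mu$ obtained by deleting $k$ removable $i$-nodes from $\lambda$, and similarly for $F_i^{(k)}$. In particular, if $\lambda$ has exactly $\varepsilon$ removable and $\varphi$ addable $i$-nodes, then
\begin{equation}\label{eq:max}
[E_i^{(\varepsilon)}S^\lambda]=[S^{\lambda^{-i}}],\qquad [F_i^{(\varphi)}S^\lambda]=[S^{\lambda^{+i}}],
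\end{equation}
and higher powers annihilate $S^\lambda$.

\subsection{The Jantzen filtration}
Let $\mathcal O$ be the localization of $\k[t]$ at $(t+1)$, and consider the Hecke algebra over $\mathcal O$ with parameter $t$. It is semisimple over $\k(t)$. The Specht module over $\mathcal O$ carries its standard contravariant form. Let $S^\lambda(k)$ be the image in $S^\lambda$ of the set of vectors whose pairing with every vector is divisible by $(t+1)^k$. This gives a finite filtration
$$
S^\lambda=S^\lambda(0)\supseteq S^\lambda(1)\supseteq\cdots
$$
by submodules. Each \emph{layer} $S^\lambda(k)/S^\lambda(k+1)$ has a nondegenerate contravariant form, so it is self-dual. The layer of index $0$ is zero or simple.

Let $\nu(h)$ be the order of vanishing of $1+t+\cdots+t^{h-1}$ at $t=-1$. For even $h$ this polynomial equals $(1+t)(1+t^2+\cdots+t^{h-2})$. Therefore
\begin{equation}\label{eq:nu}
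\nu(h)=0\ \text{ if $h$ is odd},\qquad \nu(h)=1\ \text{ if $h$ is even and }2p\nmid h.
\end{equation}
We write $\epsilon_1,\dots,\epsilon_a$ for the unit vectors of $\Z^a$.

\begin{theorem}[{\cite[Theorem 4.7]{JM97}}]\label{thm:schaper}
Let $\lambda$ have $a$ parts and $\beta$-numbers $\beta=(\beta_1,\dots,\beta_a)$. Then
$$
\sum_{k\ge1}[S^\lambda(k)]=\sum_{1\le r<s\le a}\ \sum_{c=1}^{\lambda_s}
\big(\nu(h_{rc})-\nu(h_{sc})\big)\,d\big(\beta+h_{sc}(\epsilon_r-\epsilon_s)\big).
$$
\end{theorem}

\section{A quiver of admissible partitions}
We introduce the partitions which play the role of the dominant maximal weights in \cite{AHSW24}. The whole section is combinatorial.

\subsection{Admissible partitions}
\begin{definition}\label{def:adm}
A partition $\lambda$ with $a\ge1$ parts is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $\lambda_r-\lambda_{r+1}\le1$ for $1\le r<a$.
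\item[(A2)] All addable nodes in rows $2,\dots,a$ have the same residue.
\item[(A3)] If $1\le r<a$ and $\lambda_r=\lambda_{r+1}$, then $\lambda_r\ge a-1$.
\end{itemize}
\end{definition}

The $2$-regular admissible partitions are the \emph{staircases} $(m,m-1,\dots,m-a+1)$, $m\ge a\ge1$. If $\lambda$ is admissible and $r<a$, then a removable node in row $r$ has an addable node directly below it. Hence all removable nodes in rows $1,\dots,a-1$ have the same residue.

\begin{lemma}\label{lem:beta}
Let $\lambda$ be admissible with $a$ parts.
\begin{enumerate}
\item The integers between $\beta_a$ and $\beta_1$ which are not $\beta$-numbers all have the same parity.
\item If $\beta_r\not\equiv_2\beta_s$, then $\beta_r+\beta_s\ge2a-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (A1), $\beta_r-\beta_{r+1}\in\{1,2\}$. The integers in (1) are the numbers $\beta_{r+1}+1$ with $r<a$ and $\lambda_r>\lambda_{r+1}$. For such $r$, the addable node $(r+1,\lambda_{r+1}+1)$ has residue $\beta_{r+1}+1-a$ modulo $2$. Thus (1) follows from (A2).

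For (2), we may assume $r<s$. There is $r\le k<s$ with $\beta_k-\beta_{k+1}=1$, that is, $\lambda_k=\lambda_{k+1}$. By (A3),
$$
\beta_r+\beta_s\ge\beta_k+\beta_a\ge\beta_k+\beta_{k+1}-2(a-k-1)=2\lambda_k+1\ge2a-1.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:hooks}
Let $\lambda$ be admissible with $a\ge2$ parts and $\lambda_a\ge2$. For each $1\le h\le h_{11}$, there is a node of hook length $h$ whose row contains a hook length $h\pm1$ and whose column contains a hook length $h\pm1$ or $h\pm2$.
\end{lemma}
\begin{proof}
The first two columns have hook lengths $\beta_r$ and $\beta_r-1$, which cover all integers from $\beta_a-1$ to $\beta_1$. The last row has hook lengths $1,\dots,\beta_a$. Each of these nodes has a horizontal neighbor whose hook length differs by $1$, and a vertical neighbor whose hook length differs by some $\beta_r-\beta_{r+1}\in\{1,2\}$.
\end{proof}

\begin{lemma}\label{lem:remove}
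Let $\lambda\ne(1)$ be admissible with $a$ parts, and suppose that every removable node in rows $1,\dots,a-1$ has residue $i$. Let $R$ be the set of rows containing a removable $i$-node, and set $\mu:=\lambda^{-i}$. Then $\mu$ is admissible. Moreover, for $1\le r<a$,
\begin{equation}\label{eq:diff}
\mu_r-\mu_{r+1}=\begin{cases}1&\text{if }r+1\in R,\\0&\text{otherwise},\end{cases}
\end{equation}
and all addable nodes of $\mu$ in rows $2,\dots,a$ have residue $i$.
\end{lemma}
\begin{proof}
For $r<a$, the difference $\lambda_r-\lambda_{r+1}$ is $1$ if $r\in R$ and $0$ otherwise. This gives \eqref{eq:diff}, and hence (A1). It also shows that each addable node of $\mu$ in rows $2,\dots,a$ is one of the deleted nodes, which gives (A2).

Suppose $\mu_r=\mu_{r+1}$ with $r<a$. Then $r+1\notin R$, so the common value is $\lambda_{r+1}$. If $r+1<a$, then $\lambda_{r+1}=\lambda_{r+2}$. If $r+1=a$, then $\lambda_{a-1}=\lambda_a$: otherwise $(a-1,\lambda_a+1)$ is a removable node with the same residue as $(a,\lambda_a)$, which forces $a\in R$. In both cases $\lambda_{r+1}\ge a-1$ by (A3) for $\lambda$. Since $\mu$ has at most $a$ parts, it satisfies (A3).
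\end{proof}

\subsection{The quiver}
Let $\lambda$ be admissible and not $2$-regular, and let $i$ be the residue of its highest removable node. We set
$$
\lambda^\bullet:=\lambda^{-i},\qquad
\lambda^\circ:=\begin{cases}(\lambda_2,\lambda_3,\dots)&\text{if }\lambda_1=\lambda_2,\\
(\lambda_1-1,\lambda_2,\lambda_3,\dots)&\text{if }\lambda_1>\lambda_2.\end{cases}
$$

\begin{lemma}\label{lem:closed}
The partitions $\lambda^\bullet$ and $\lambda^\circ$ are admissible and properly contained in $\lambda$.
\end{lemma}
\begin{proof}
The containments are clear, and Lemma \ref{lem:remove} applies to $\lambda^\bullet$. Deleting the first row preserves (A1)--(A3), since it changes all residues by $1$ and lowers $a$. Suppose $\lambda_1>\lambda_2$. Then $\lambda^\circ_1=\lambda_2$, so that (A1) holds and the addable nodes of $\lambda^\circ$ in rows $2,\dots,a$ are addable for $\lambda$. Finally, $\lambda$ has a repeated part, which is at most $\lambda_2$. Hence $\lambda_2\ge a-1$, and (A3) holds for $\lambda^\circ$.
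\end{proof}

\begin{definition}
Let $\vec A$ be the quiver whose vertices are the admissible partitions, with arrows $\lambda^\bullet\to\lambda$ and $\lambda^\circ\to\lambda$ for each vertex $\lambda$ which is not $2$-regular.
\end{definition}

The sources of $\vec A$ are the staircases. Both $|\lambda|$ and the largest hook length $h_{11}$ are monotone along arrows, the former strictly.

\begin{example}
The arrows ending at some small vertices are as follows.
$$
\begin{array}{c|cccccc}
\lambda&(2,2)&(3,3)&(2,2,1)&(2,2,2)&(3,3,2)&(3,3,3)\\\hline
\lambda^\bullet&(2,1)&(3,2)&(2,1)&(2,2,1)&(3,2,1)&(3,3,2)\\
\lambda^\circ&(2)&(3)&(2,1)&(2,2)&(3,2)&(3,3)
\end{array}
$$
\end{example}

\subsection{Comparison with FM-partitions}
If $\lambda$ has no addable $i$-node, we call $\lambda^{-i}$ a \emph{reflection} of $\lambda$. In this case $(\lambda^{-i})^{+i}=\lambda$.

\begin{lemma}\label{lem:evenhooks}
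A partition and any reflection of it have the same set of even hook lengths.
\end{lemma}
\begin{proof}
Let $B=\{\lambda_r-r\mid r\ge1\}$. The hook lengths of $\lambda$ are the positive differences $x-y$ with $x\in B$ and $y\notin B$. If $\lambda$ has no addable $i$-node, the set attached to $\lambda^{-i}$ is the image of $B$ under the involution which exchanges $x-1$ and $x$ for all $x\equiv_2i$. This involution preserves differences between integers of the same parity.
\end{proof}

\begin{proposition}\label{prop:FM}
Every FM-partition is carried by a sequence of reflections to an admissible partition $\mu$ with $a\ge2$ parts and $\mu_a\ge2$.
\end{proposition}
\begin{proof}
Say that $\lambda$ has \emph{depth} $c\ge0$ if
$$
\lambda=(\mu_1,\dots,\mu_a,c,c-1,\dots,1),
$$
where $\mu=(\mu_1,\dots,\mu_a)$ is admissible, $a\ge\max\{2,c\}$, $\mu_a\ge c+2$, and, in case $c>0$, we have $\mu_1>\cdots>\mu_c$ and all addable nodes of $\lambda$ have the same residue.

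Let $\lambda$ be an FM-partition with parameters $a,b,c$. By (fm1) and $b\le a-1$, its parts below row $a$ are $c,c-1,\dots,1$. Its first $a$ rows form an admissible partition by (fm1), (fm2), and (fm4) or (fm5). We also have $a\ge b+1\ge2$, and (fm3) gives $c\le b$. Thus $\lambda$ has depth $c$.

It remains to show that a partition $\lambda$ of depth $c>0$ has a reflection of depth $c-1$. Let $i$ be the residue opposite to that of the addable nodes. Each removable node outside row $a$ has an addable node directly below it, so it has residue $i$. Hence
$$
\lambda^{-i}=(\mu^{-i},c-1,\dots,1)
$$
is a reflection of $\lambda$. By Lemma \ref{lem:remove}, $\mu^{-i}$ is admissible, and it has $a$ parts, all at least $c+1$. This is all we need if $c=1$.

Suppose $c\ge2$. The rows $1,\dots,c-1$ belong to the set $R$ of Lemma \ref{lem:remove}, so the first $c-1$ parts of $\mu^{-i}$ are distinct by \eqref{eq:diff}. The addable nodes of $\lambda^{-i}$ in row $1$ and in rows $a+1,\dots,a+c$ are deleted nodes of $\lambda$, so they have residue $i$. Those in rows $2,\dots,a$ have residue $i$ by Lemma \ref{lem:remove}. Therefore $\lambda^{-i}$ has depth $c-1$.
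\end{proof}

\section{Proof strategy for the main theorem}
Reflections preserve irreducibility, so Proposition \ref{prop:FM} reduces the problem for FM-partitions to the vertices of $\vec A$. We compute the Jantzen sum at these vertices in Section 5, and we prove parts (1) and (2) of MAIN THEOREM in Sections 6 and 7, respectively.

\subsection{Known results in characteristic zero}
The next two theorems are used only in Section 7.

\begin{theorem}[\cite{FL13}]\label{thm:FL}
Suppose that $p=0$, $q=-1$, and $\lambda$ is doubly singular. If neither $\lambda$ nor $\lambda'$ is an FM-partition, then $S^\lambda$ is reducible.
\end{theorem}

\begin{theorem}[\cite{F05,L07}]\label{thm:bige}
Suppose that $p=0$ and $q$ is a primitive $e$-th root of unity with $e>2$. Then $S^\lambda$ is reducible if and only if $\lambda$ has nodes $(r,c)$, $(r,y)$, $(x,c)$ such that $e$ divides $h_{rc}$ but divides neither $h_{ry}$ nor $h_{xc}$.
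\end{theorem}

\subsection{Reduction methods}
The first lemma is well known. It goes back to \cite{BK01} and is a basic tool in \cite{FL09,FL13}.

\begin{lemma}\label{lem:reflect}
If $S^\lambda$ is irreducible, so are $S^{\lambda^{-i}}$ and $S^{\lambda^{+i}}$. In particular, if $\mu$ is a reflection of $\lambda$, then $S^\lambda$ is irreducible if and only if $S^\mu$ is.
\end{lemma}
\begin{proof}
Combine (D2) with \eqref{eq:max}.
\end{proof}

The second lemma is a partial converse, and it explains the choice of arrows in $\vec A$.

\begin{lemma}\label{lem:forward}
Let $\lambda$ be admissible and not $2$-regular. Suppose that $S^{\lambda^\bullet}$ and $S^{\lambda^\circ}$ are irreducible. Then the head or the socle of $S^\lambda$ is a simple module which occurs exactly once as a composition factor of $S^\lambda$.
\end{lemma}
\begin{proof}
Set $n:=|\lambda|$. Let $i$ be the residue of the highest removable node of $\lambda$, and let $\varepsilon\ge1$ be the number of removable $i$-nodes. Set $\kappa:=\lambda$ if $\lambda_1=\lambda_2$, and $\kappa:=\lambda'$ if $\lambda_1>\lambda_2$. By (S1), it suffices to show that $C^\kappa$ has a simple head of multiplicity one.

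The partition $\kappa$ has $\varepsilon$ removable $i$-nodes, and $\kappa^{-i}$ is $\lambda^\bullet$ or its conjugate. Thus $E_i^{(\varepsilon)}C^\kappa$ is simple by \eqref{eq:max}. By exactness and (D1), exactly one composition factor $D$ of $C^\kappa$, counted with multiplicity, satisfies $E_i^\varepsilon D\ne0$. We construct below a set $\T$ of standard $\kappa$-tableaux with the following properties.
\begin{itemize}
\item[(i)] $\t^\kappa\in\T$, and if $\t\in\T$ and $\s\unrhd\t$, then $\s\in\T$.
\item[(ii)] The span $U$ of $\{m_\t\mid\t\in\T\}$ is a simple module over a subalgebra of $\H_n$.
\item[(iii)] Some $\t\in\T$ has its $\varepsilon$ largest entries in the removable $i$-nodes.
\end{itemize}
Suppose that $\T$ is given. By (i) and (S2), $U$ is stable under all $L_k$, and their simultaneous generalized eigenvalues on $U$ are the residue sequences of the tableaux in $\T$. By (iii), there is a nonzero $x\in U\cap E_i^\varepsilon C^\kappa$. By (ii), $x\H_n$ contains $U$. Hence it contains $m_{\t^\kappa}$, so that $x\H_n=C^\kappa$. It follows that $E_i^\varepsilon$ annihilates no nonzero quotient of $C^\kappa$, and the head of $C^\kappa$ is $D$.

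We construct $\T$ in the two cases.
\begin{itemize}
\item Suppose $\lambda_1=\lambda_2$. Let $\T$ consist of the standard $\lambda$-tableaux whose first row is $1,\dots,\lambda_1$. Then (i) is clear. There is no removable node in the first row, so we obtain (iii) by filling $\lambda^{-i}$ along its rows and the removable $i$-nodes afterwards.

Let $\H'\cong\H_{n-\lambda_1}$ be the subalgebra generated by $T_{\lambda_1+1},\dots,T_{n-1}$. The map $\H'\to\H_n$, $y\mapsto m_{(\lambda_1)}y$, is right $\H'$-linear, and $m_{(\lambda_1)}$ commutes with $\H'$. It sends $m_\mu$ to $m_{(\lambda_1,\mu)}$. If $\mu\rhd\lambda^\circ$, then the decreasing rearrangement of $(\lambda_1,\mu)$ strictly dominates $\lambda$. Hence the map induces an $\H'$-homomorphism $C^{\lambda^\circ}\to C^\lambda$. This homomorphism takes the Murphy basis bijectively to $\{m_\t\mid\t\in\T\}$. Thus $U\cong C^{\lambda^\circ}$, which proves (ii).

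\item Suppose $\lambda_1>\lambda_2$. The last row of $\kappa=\lambda'$ consists of a single node, which has residue $i$. Let $\T$ consist of the standard $\kappa$-tableaux with $n$ in this node. Then (iii) is clear. Property (i) holds because $(\lambda^\circ)'$ is the most dominant partition obtained by deleting a node from $\kappa$. The space $U$ is the bottom term of the cell filtration of the restriction of $C^\kappa$ to $\H_{n-1}$, see \cite[Proposition 6.1]{M99}. Thus $U\cong C^{(\lambda^\circ)'}$, which proves (ii).\qedhere
\end{itemize}
\end{proof}

The third lemma turns this one-sided information into irreducibility.

\begin{lemma}\label{lem:level}
Suppose that $\sum_{k\ge1}[S^\lambda(k)]=w[S^\lambda]$ for an integer $w$, and that the head or the socle of $S^\lambda$ is a simple module $D$ of multiplicity one. Then $S^\lambda\cong D$, and it lies in the layer of index $w$.
\end{lemma}
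\begin{proof}
Write $M_k:=S^\lambda(k)/S^\lambda(k+1)$. The assumption reads
\begin{equation}\label{eq:average}
\sum_{k\ge0}(k-w)[M_k]=0.
\end{equation}
Since $D$ has multiplicity one, the coefficient of $[D]$ shows that $D$ occurs in $M_w$.

Suppose that $D$ is the head. The first nonzero layer is a quotient of $S^\lambda$, so its head is $D$. This layer is therefore $M_w$. It is self-dual, so its socle is $D$ as well, and multiplicity one gives $M_w\cong D$. As $M_k=0$ for $k<w$, taking dimensions in \eqref{eq:average} gives $M_k=0$ for $k>w$.

If $D$ is the socle, we apply the same argument to the last nonzero layer, which is a self-dual submodule of $S^\lambda$.
\end{proof}

\section{The Jantzen sum for admissible partitions}
We first derive a linear relation between Specht modules from \eqref{eq:quad}.

\begin{lemma}\label{lem:relation}
Let $\gamma\in\Z^a$ and $r<s$, and suppose that $\gamma_r+\gamma_s\ge2a-1$. Then
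$$
\sum_{k\in\Z}d\big(\gamma+2k(\epsilon_r-\epsilon_s)\big)=0.
$$
\end{lemma}
\begin{proof}
Only finitely many terms are nonzero. We take the Laplace expansion of each determinant along rows $r$ and $s$. The complementary minors do not depend on $k$. It is thus enough to show that, for $0\le j'<j\le a-1$, the element
$$
\Sigma:=\sum_{k\in\Z}\big(z_{\gamma_r+2k-j}\,z_{\gamma_s-2k-j'}-z_{\gamma_r+2k-j'}\,z_{\gamma_s-2k-j}\big)
$$
vanishes. Set $N:=\gamma_r+\gamma_s-j-j'$. Then $N>0$ because $j+j'\le2a-3$, and
$$
\Sigma=\sum_{m\equiv_2\gamma_r-j}z_mz_{N-m}-\sum_{m\equiv_2\gamma_r-j'}z_mz_{N-m}.
$$
If $j\equiv_2j'$, the two sums coincide. Otherwise $\Sigma=\pm\sum_m(-1)^mz_mz_{N-m}$, which is zero by \eqref{eq:quad}.
\end{proof}

\begin{proposition}\label{prop:sum}
Let $\lambda$ be admissible with $h_{11}<2p$. If $\lambda$ has $u$ even and $v$ odd $\beta$-numbers, then
$$
\sum_{k\ge1}[S^\lambda(k)]=uv\,[S^\lambda].
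$$
\end{proposition}
\begin{proof}
We compute the contribution $J_{rs}$ of a pair $r<s$ to the formula of Theorem \ref{thm:schaper}. Set
$$
\delta:=\beta_r-\beta_s,\qquad d_g:=d\big(\beta+g(\epsilon_r-\epsilon_s)\big)\quad(g\in\Z).
$$
Then $J_{rs}=\sum_g(\nu(g+\delta)-\nu(g))\,d_g$, where $g$ runs over the hook lengths in row $s$. For these $g$, both $g$ and $g+\delta$ are hook lengths of $\lambda$, so that \eqref{eq:nu} applies to both. In particular, $J_{rs}=0$ if $\delta$ is even.

Suppose that $\delta$ is odd. If $g\ge1$ is not a hook length in row $s$, then $\beta_s-g$ is negative or equals some $\beta_k$ with $k>s$, and $d_g=0$. Therefore
$$
J_{rs}=\sum_{g>0\text{ odd}}d_g-\sum_{g>0\text{ even}}d_g.
$$
Exchanging the entries in positions $r$ and $s$ gives $d_g=-d_{-g-\delta}$. We apply this to the first sum and obtain
$$
J_{rs}=-\sum_{g<-\delta\text{ even}}d_g-\sum_{g>0\text{ even}}d_g.
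$$
By Lemma \ref{lem:beta}(2) and Lemma \ref{lem:relation}, the sum of $d_g$ over all even $g$ is zero. Hence
$$
J_{rs}=\sum_{-\delta<g\le0,\ g\text{ even}}d_g.
$$

Let $-\delta<g<0$. The integers $\beta_r+g$ and $\beta_s-g$ have opposite parities, and both lie strictly between $\beta_s$ and $\beta_r$. By Lemma \ref{lem:beta}(1), one of them equals $\beta_k$ for some $r<k<s$. So the argument of $d_g$ has a repeated entry, and $d_g=0$. We conclude that $J_{rs}=d_0=[S^\lambda]$. There are $uv$ pairs for which $\delta$ is odd, and the assertion follows.
\end{proof}

\begin{example}
For $\lambda=(2,2)$ we have $\beta=(3,2)$, and Theorem \ref{thm:schaper} gives $[S^{(3,1)}]-[S^{(4)}]$. Lemma \ref{lem:relation} reads $[S^{(4)}]+[S^{(2,2)}]-[S^{(3,1)}]=0$, so the Jantzen sum is $[S^{(2,2)}]$, as predicted. Condition {\rm(A3)} cannot be dropped from Proposition \ref{prop:sum}: for $\lambda=(1,1,1)$ the Jantzen sum is $[S^\lambda]$, while $uv=2$.
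\end{example}

\section{Proof of the first part of the main theorem}
We begin with the second theorem of the introduction.

\begin{theorem}\label{thm:adm}
Let $\lambda$ be admissible with $h_{11}<2p$, and suppose that it has $u$ even and $v$ odd $\beta$-numbers. Then $S^\lambda$ is irreducible and lies in the Jantzen layer of index $uv$.
\end{theorem}
\begin{proof}
We use induction on $|\lambda|$, that is, we follow the arrows of $\vec A$.

Suppose that $\lambda$ is a source. Then it is a staircase, and all its $\beta$-numbers have the same parity. Hence $uv=0$, and Proposition \ref{prop:sum} gives $S^\lambda(1)=0$. So $S^\lambda$ equals its layer of index $0$, and it is irreducible.

Suppose that $\lambda$ is not a source. By Lemma \ref{lem:closed}, the partitions $\lambda^\bullet$ and $\lambda^\circ$ are admissible and smaller than $\lambda$, and their hook lengths are less than $2p$. Their Specht modules are irreducible by the induction hypothesis. By Lemma \ref{lem:forward}, the head or the socle of $S^\lambda$ is simple of multiplicity one. The assertion now follows from Proposition \ref{prop:sum} and Lemma \ref{lem:level}.
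\end{proof}

\begin{proof}[Proof of MAIN THEOREM (1)]
Conjugation preserves both the irreducibility of $S^\lambda$ and the set of hook lengths, so we may assume that $\lambda$ is an FM-partition. Let $\mu$ be the admissible partition given by Proposition \ref{prop:FM}. By Lemma \ref{lem:evenhooks}, no hook length of $\mu$ is divisible by $2p$. By Lemma \ref{lem:hooks}, every positive integer up to the largest hook length of $\mu$ is a hook length of $\mu$. Hence all hook lengths of $\mu$ are less than $2p$. Then $S^\mu$ is irreducible by Theorem \ref{thm:adm}, and so is $S^\lambda$ by Lemma \ref{lem:reflect}.
\end{proof}

\section{Proof of the second part of the main theorem}
Specht modules are defined over $\Z[q,q^{-1}]$, and every field is a splitting field. So their irreducibility does not change under field extension. Moreover, if a Specht module is reducible over the fraction field of a discrete valuation ring, then it is reducible over the residue field.

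\begin{proof}[Proof of MAIN THEOREM (2)]
There are two cases to consider.
\begin{itemize}
\item Suppose that neither $\lambda$ nor $\lambda'$ is an FM-partition. By Theorem \ref{thm:FL}, the Specht module at $q=-1$ is reducible over $\Q$. This settles the case $p=0$. If $p>0$, we reduce modulo $p$ over $\Z_{(p)}$.

\item Suppose that $p>0$, that $\lambda$ or $\lambda'$ is an FM-partition, and that some hook length is divisible by $2p$. We may assume that $\lambda$ is an FM-partition. Let $\mu$ be given by Proposition \ref{prop:FM}. By Lemma \ref{lem:evenhooks}, the largest hook length of $\mu$ is at least $2p$. Since $2p\ge4$, Lemma \ref{lem:hooks} provides a node of $\mu$ of hook length $2p$ whose row and column both contain hook lengths not divisible by $2p$.

Let $\zeta\in\mathbb C$ be a primitive $2p$-th root of unity. By Theorem \ref{thm:bige}, the Specht module of $\mu$ at $q=\zeta$ is reducible over $\Q(\zeta)$. The localization of $\Z[\zeta]$ at the prime above $p$ has residue field $\mathbb F_p$, and $\zeta$ maps to $-1$ in it. Hence $S^\mu$ is reducible over $\k$ at $q=-1$, and so is $S^\lambda$ by Lemma \ref{lem:reflect}.\qedhere
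\end{itemize}
\end{proof}

\begin{example}\label{ex:small}
Let $p>0$. By Lemma \ref{lem:hooks}, an FM-partition with $c=0$ satisfies condition {\rm(b)} of MAIN THEOREM exactly when $\lambda_1+a\le2p$. Those with $c>0$ are found by reversing the reflections in Proposition \ref{prop:FM}. For $p=2$ we obtain only $(2,2)$, which recovers the theorem of James and Mathas \cite{JM99}. For $p=3$, the doubly singular partitions with an irreducible Specht module are
$$
(2^2),\ (3^2),\ (2^3),\ (3^2,1),\ (3,2^2),\ (4^2),\ (2^4),\ (3^2,2),\ (3^3),\ (4,3^2,1).
$$
\end{example}

\end{document}
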